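\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\tb}{\mathbb{T}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\ec}{\mathcal{E}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\tc}{\mathcal{T}}
\newcommand{\ts}{\mathscr{T}}
\newcommand{\kf}{\mathsf{k}}
\newcommand{\lf}{\mathsf{l}}
\newcommand{\of}{\mathfrak{o}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\For}{For}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\crr}{cr}
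\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title{Equivariant Open Gromov-Witten Theory of Real Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Netser Zernik constructed a polynomial-valued integral, satisfying Stokes' theorem, for extended equivariant forms on the moduli of discs in $(\cc\pp^{2m},\rr\pp^{2m})$. We show that a real flag variety $(X,L)$ admits such an integral if and only if $\chi(L)\neq0$. If $\chi(L)=0$, there is one with values in rational functions. When $\chi(L)\ne0$ and $L$ is relatively Pin we obtain canonical invariants with arbitrary boundary and interior constraints, and prove an open WDVV equation for them. For $\rr\pp^{2m}$ we solve this equation. In particular, the generating series of the invariants with only real point constraints is the inverse of an explicit series of hypergeometric type.
\end{abstract}

\maketitle
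\tableofcontents

\section{Introduction}

By a \emph{real flag variety} we mean a pair $(X,L)$, where $X$ is a simply connected real homogeneous variety in the sense of \cite[Definition 1]{NZmod} and $L$ is a component of its real locus, of dimension $n\geq1$. Thus a compact group with an involution acts transitively on the K\"ahler manifold $X$, and the identity component $K$ of the fixed subgroup acts transitively on $L$. The moduli spaces of stable discs in $(X,L)$ are orbifolds with corners. Because they have boundary, the integral of a closed form over them depends on more than its cohomology class.

For $(\cc\pp^{2m},\rr\pp^{2m})$, Netser Zernik \cite{NZ} repaired this by adding integrals over resolution spaces indexed by trees, and proved Stokes' theorem for the sum. He expressed the resulting equivariant invariants as sums over fixed-point diagrams in \cite{NZloc}. The construction depends on the fact that $\rr\pp^{2m}$ has the real cohomology of a point.

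Later work has followed the bounding cochain approach of Solomon and Tukachinsky \cite{ST1,ST2}. Kosloff and Solomon \cite{KS} treat even-dimensional rational cohomology spheres, with a weaker hypothesis for real loci of dimension $2$ modulo $4$. Kosloff \cite{Ko} proves open WDVV equations in that setting and computes the invariants of spheres in even-dimensional quadrics. Tukachinsky \cite{Tu} treats homologically trivial Lagrangians under a surjectivity assumption on restriction in cohomology. Hirschi and Hugtenburg \cite{HH} remove the regularity assumptions, given a bounding cochain. These invariants are non-equivariant and concern orientable Lagrangians. For the $A_\infty$ algebra of a non-orientable Lagrangian see \cite{KeS}.

We determine exactly which real flag varieties satisfy the theorem of \cite{NZ}. The main change in the construction is that an edge of a tree may start at an \emph{interior} point of a disc. Such an edge carries a form on $X\times L$ which extends the diagonal class of $L$. This is a geometric version of the removal of obstructions by bulk deformations \cite{FOOO}, cf.\ \cite{Tu}. We now state the results.

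\subsection{The range of Stokes' theorem.}

Let $\tb\subset K$ be a maximal torus and $G\subset K$ a closed connected subgroup. Put $R_G=H_G^\bullet(\pt;\rr)$, so $R_\tb=\rr[\vec\lambda]$. Let $b=(\kf,\lf,\beta)$ consist of finite sets of boundary and interior labels and a class $\beta\in H_2(X,L)$. We call $b$ \emph{stable} if $\beta\neq0$ or $|\kf|+2|\lf|\geq3$, and \emph{basic} if moreover $|\kf|+\mu(\beta)$ is odd, where $\mu$ is the Maslov index. Write $\mm_b$ for the moduli space of stable discs of type $b$.

For basic $b$ there is a complex $(\Omega_b,D)$ of $G$-equivariant \emph{extended forms} (Definition \ref{def:ext}). An element is a coherent family of forms $\omega_\tc$ indexed by trees. The tree $\tc_0$ without edges gives a form on $\mm_b$ with values in its orientation system. An \emph{integration map} is an $R_G$-linear functional $\int_b$ on $\Omega_b$ such that
\begin{enumerate}
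\item[(I1)] $\int_bD\omega=0$ for all $\omega$, and
\item[(I2)] $\int_b\omega=\int_{\mm_b}\omega_{\tc_0}$ whenever $\omega_\tc=0$ for all $\tc\neq\tc_0$.
\end{enumerate}

\begin{thm}\label{thm:main}
Let $(X,L)$ be a real flag variety.

(a) If $\chi(L)\neq0$, then for every $G$ and every basic $b$, formula \eqref{eq:int} defines an integration map $\Omega_b\to R_G$. Its values on closed forms are independent of all choices.

(b) If $\chi(L)=0$ and $G=\tb$, the same holds with values in the field $\rr(\vec\lambda)$.

(c) If $\chi(L)=0$ and $G=\tb$, there is a basic $b$ for which no integration map $\Omega_b\to\rr[\vec\lambda]$ exists.
\end{thm}

For $\rr\pp^{2m}$ and $G=\tb$, part (a) recovers the integral of \cite{NZ}, see Remark \ref{rem:compare}. It also gives the direct proof of independence of the homotopy kernel asked for in \cite[Remark 2]{NZ}. Further cases of (a) are all even-dimensional real Grassmannians, real partial flag manifolds with at most one step of odd dimension, the quadrics $(S^{2a}\times S^{2c})/\pm$, all quaternionic flag manifolds, and every complex flag manifold $Y$, as the diagonal in $Y\times\overline Y$. By (c), the theorem of \cite{NZ} fails for $\rr\pp^{2m+1}$. We do not settle the analog of (c) for the trivial group.

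\subsection{Invariants and the open WDVV equation.}\label{sub:inv}

Suppose $\chi(L)\ne0$. Fix a \emph{relative Pin structure}, that is, a complex line bundle $\ell$ on $X$ and a $Pin^\pm$ structure on $TL\oplus\ell|_L$. One exists, for example, for $\mathrm{Gr}_{2a}(\rr^{2c})$ and for the quadrics, quaternionic and complex flag manifolds above. Classes $a_i\in H_G^\bullet(L;\Or(L))$ and $\gamma_j\in H_G^\bullet(X)$ then pull back to a class in $H(\Omega_b)$, and we set
\[
\langle a_1,\dots,a_k;\gamma_1,\dots,\gamma_l\rangle_\beta=\int_b\prod_i\ev_i^*a_i\prod_j\ev_j^*\gamma_j\in R_G .
\]
If $b$ is not basic the invariant is zero by definition. Both cohomology groups are free $R_G$-modules concentrated in even degrees. Let $s$ and $t$ be their respective formal general elements, and put
\[
F(t,s)=\sum_{\beta,k,l}\frac{q^\beta}{k!\,l!}\langle s^{\otimes k};t^{\otimes l}\rangle_\beta .
\]
We will construct a canonical right inverse $\sigma$ of the restriction $H_G^\bullet(X)\to H_G^\bullet(L)$. By duality, $\partial_sF$ takes values in $H_G^\bullet(L)$, so we may define
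\[
\tilde t=t-\sigma(\partial_sF).
\]
Let $*_t$ be the big equivariant quantum product of $X$, where a class $\alpha\in H_2(X)$ has weight $(-1)^{c_1(\ell)\cdot\alpha}q^{\alpha}$ and the exponent is read in $H_2(X,L)$. Write $F''$ for the Hessian of $F$.

\begin{thm}\label{thm:wdvv}
For all $\gamma\in H_G^\bullet(X)$ and $v,w\in H_G^\bullet(X)\oplus H_G^\bullet(L;\Or(L))$,
\begin{equation}\label{eq:wdvv}
F''\big(\gamma*_{\tilde t}\partial_v\tilde t,\;w\big)=F''\big(\gamma*_{\tilde t}\partial_w\tilde t,\;v\big).
\end{equation}
\end{thm}

It follows that there are always nonzero invariants with $\beta\neq0$ (Corollary \ref{cor:nonzero}). For $\rr\pp^{2m}$, equation \eqref{eq:wdvv} takes the form of the open WDVV equations of \cite{ST2}. For $\rr\pp^2$ and trivial $G$ these are Solomon's relations, proved by Chen \cite{Ch}.

\subsection{A closed formula for $\rr\pp^{2m}$.}

Let $L=\rr\pp^n$ with $n=2m$, and let $G=\tb$. Write $t=\sum_{j=0}^nt_jH^j$, where $H$ is the equivariant hyperplane class that vanishes on $L$. Let $s$ now denote the coefficient of the point class $\rho$, and identify $H_2(X,L)$ with $\mathbb Z$. We take $\ell$ trivial, and choose the Pin structure for which $\langle\rho,\rho\rangle_1>0$. Put
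\[
y=\partial_sF,\qquad g_\gamma=\partial_\gamma F,\qquad Q(x)=x\prod_{i=1}^m(x^2-\lambda_i^2),
\]
and let $\partial_y^{-1}$ be integration from $0$.

\begin{thm}\label{thm:formula}
The functions $(t,y)$ are formal coordinates over $\rr[\vec\lambda,q^{\pm1}]$. In these coordinates, for $u,\gamma\in H_\tb^\bullet(X)$, we have the linear equations
\begin{equation}\label{eq:qde}
\partial_ug_\gamma=-\partial_y\,g_{\gamma*_tu}.
\end{equation}
At $t=0$ we have
\begin{equation}\label{eq:closed}
s=\sum_{d\geq0}q^{-2d-1}\Big(\prod_{i=0}^{d-1}Q\big((i+\tfrac12)\partial_y^{-1}\big)\Big)\frac y2,
\qquad g_{H^j}=\big({-\tfrac12}q\partial_q\,\partial_y^{-1}\big)^js-q\,\delta_{jn}.
\end{equation}
These equations determine $F$.
\end{thm}

\begin{rem}
Setting $\vec\lambda=0$ and $q=1$, we find that $Y(s)=\frac12\sum_{\beta,k}\langle\rho^{\otimes k}\rangle_\beta\frac{s^{k-1}}{(k-1)!}$ is the compositional inverse of
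\begin{equation}\label{eq:hyp}
s(Y)=\sum_{d\geq0}\big((2d-1)!!\big)^{n+1}\frac{Y^{(n+1)d+1}}{((n+1)d+1)!}.
\end{equation}
For $n=2$ this gives
\[
Y=s-\frac{s^4}{4!}+8\,\frac{s^7}{7!}-240\,\frac{s^{10}}{10!}+18264\,\frac{s^{13}}{13!}-\cdots,
\]
whose coefficients are, up to sign, Welschinger's counts \cite{We} of plane curves through real points. For $n=4$ the coefficients are $1,-1,219,-610863$ in degrees $\beta=1,4,7,10$. The link between open WDVV equations and the superpotentials of a Frobenius manifold \cite{Du} has been studied before, see \cite{Al}. We are not aware of an earlier occurrence of \eqref{eq:closed} or \eqref{eq:hyp}.
\end{rem}

\section{Resolutions with Interior Tails}

\subsection{Sign conventions.}

We write $\Omega_G(M;\mathcal L)$ for the Cartan complex with values in a local system $\mathcal L$, and $D$ for its differential. The orientation line $\Or(V)$ of a $d$-dimensional vector space is placed in degree $-d$. The orientation defined by a basis $v_1,\dots,v_d$ is written $[v_d]\cdots[v_1]$. The degree of a twisted form includes the degree of the line, and all products obey the Koszul rule.

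With these conventions $\Or(V\oplus W)=\Or(V)\otimes\Or(W)$, integration has degree zero, and Fubini's theorem has no signs. If $\nu$ is the outward normal, the ordinary Stokes theorem for $\eta\in\Omega_G(M;\Or(M))$ reads
\begin{equation}\label{eq:stokes0}
\int_MD\eta=\int_{\partial M}\xi,\qquad\text{where }\eta|_{\partial M}=[\nu]\,\xi .
\end{equation}
We denote the complex orientation of a disc by $\vartheta$ and the counterclockwise orientation of its boundary by $\theta$. Along the boundary,
\begin{equation}\label{eq:theta}
\vartheta=\theta[\nu]=-[\nu]\theta .
\end{equation}

\subsection{Moduli spaces and trees.}

For stable $b$, the space $\mm_b$ is a compact $K$-orbifold with corners \cite[Theorem 2]{NZmod}. It includes all cyclic orders of the boundary labels. Its charts are orthants in the real loci of charts for the moduli space of doubled maps. Hence smooth forms pull back to smooth forms under evaluation maps, forgetful maps, and cross-ratios of marked points of the double.

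Forgetting a boundary or interior point identifies the orientation system upstairs with $\theta$, respectively $\vartheta$, times the one downstairs. This identification is defined where the domain is smooth, and it extends over the boundary and over strata of codimension at least two.

The boundary of $\mm_b$ is the union, over splittings of $b$ into two stable pieces, of the fiber products over $L$ at the node. There is one further kind of face, where the boundary circle collapses. It requires $\kf=\emptyset$ and $\mu(\beta)$ even, and will never occur below.

Let $b$ be basic. As in \cite[\S2]{NZ}, let $\ts_b^r$ be the set of trees $\tc$ with $r$ numbered oriented edges and a basic $b_v=(\kf_v,\lf_v,\beta_v)$ at each vertex $v$, subject to the following conditions. The $\lf_v$ partition $\lf$, the $\beta_v$ sum to $\beta$, and $\mm_{b_v}\ne\emptyset$. The $\kf_v$ partition $\kf\sqcup\{h_e\}_e$, where the \emph{head} $h_e$ belongs to the target of the edge $e$. Put
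\[
\check\mm_\tc=\prod_v\mm_{b_v}.
\]
Cutting an edge gives two trees of basic type, the head becoming a boundary label.

There are finitely many trees in all. Indeed, Gromov compactness bounds the vertices with $\beta_v\ne0$ and their classes. The numbers $|\kf_v|-1+2|\lf_v|$ sum to $|\kf|-1+2|\lf|$; each is at least $-1$, and at least $2$ if $\beta_v=0$.

Let $\tc$ be obtained from $\tc_+$ by contracting an edge $e$. Let $\acute\mm$ be $\check\mm_{\tc_+}$ with one more boundary point $t_e$, the \emph{tail}, at the source of $e$. Set
\[
\ff_e=\{\ev_{t_e}=\ev_{h_e}\}\subset\acute\mm ,
\]
and let $g_e:\ff_e\to\check\mm_{\tc_+}$ forget $t_e$. Gluing identifies $\ff_e$ with a face of $\check\mm_\tc$.

Every face arises in this way. In a splitting of $b_v$, exactly one side has $|\kf'|+\mu(\beta')$ odd when the node is not counted, and we place the tail on that side. That side is stable without the node, since for $\beta'=0$ the number $|\kf'|+2|\lf'|$ is odd and at least $2$.

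Put $\of_e=\ev_{h_e}^*\Or(L)$, and define a local system $\ec_\tc$ on $\check\mm_\tc$ by
\[
\Big(\bigotimes_e\of_e\Big)\otimes\ec_\tc=\Or(\check\mm_\tc).
\]
We identify the normal bundle of the diagonal in $L\times L$ with $TL$ through the second factor, which corresponds to the head. On $\ff_e$ we then have
\begin{equation}\label{eq:face}
\Or(\check\mm_\tc)=[\nu]\Or(\ff_e),\qquad\of_e\otimes\Or(\ff_e)=\Or(\acute\mm)=\theta_e\,g_e^*\Or(\check\mm_{\tc_+}).
\end{equation}
So multiplication by the even symbol $\theta_e[\nu]$ is an isomorphism $g_e^*\ec_{\tc_+}\to\ec_\tc|_{\ff_e}$, which we call \emph{gluing}. At a corner, the gluing isomorphisms of the two edges commute.

\subsection{Resolutions and their faces.}\label{sub:faces}

Let $I$ be a set of edges of $\tc$. Define $\mm_{\tc,I}$ by adding to $\check\mm_\tc$ a marked point $t_e$ at the source of every edge $e$. This point is interior if $e\in I$ and lies on the boundary otherwise. Let $\For:\mm_{\tc,I}\to\check\mm_\tc$ forget all the tails.

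Let $B$ be the spherical blow up of $L\times L$ along the diagonal. Let $\widetilde\mm_{\tc,I}$ be the fiber product of $\mm_{\tc,I}$ with one copy of $B$ for each $e\notin I$, taken over the maps $(\ev_{t_e},\ev_{h_e})$. One copy of $K$ acts at each vertex. Since $\tc$ is a tree and $K$ is transitive on $L$, these maps are jointly transverse to any collection of diagonals, even after restriction to an orbit of the product group. So $\widetilde\mm_{\tc,I}$ is a compact $K$-orbifold with corners, as in \cite[\S3.2]{NZ}, which is the case $I=\emptyset$. It has three kinds of faces.

\begin{itemize}
\item An \emph{exceptional} face is the preimage of $\partial B$ for some $e\notin I$.
\item At a \emph{sturdy} face, a disc splits into two pieces which stay stable when their tails are forgotten. These faces correspond to the trees $\tc_+$ that give $\tc$ when the last edge $e$ is contracted. The exceptional face of $\widetilde\mm_{\tc_+,I}$ for $e$ is the pullback of the sphere bundle $\partial B\to L$ to this sturdy face.
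\item At a \emph{wobbly} face, a constant piece splits off. It carries no interior label, $j\leq1$ elements of $\kf_v$, $a$ boundary tails and $c$ interior tails. The face is a product, one factor being the moduli space of domains of this piece. That factor has dimension $j+a+2c-2$.
\end{itemize}

\subsection{Orienting the resolutions.}

The next lemma is not needed for Theorem \ref{thm:main}. It extends the orientations of \cite[\S2]{NZ}.

\begin{lem}\label{lem:or}
Let $n$ be even and fix a relative Pin structure. For all basic $b$ there are isomorphisms $J_b:\bigotimes_{x\in\kf}\ev_x^*\Or(L)\to\Or(\mm_b)$, invariant under $K$ and under relabeling, with the following properties.

(a) The induced isomorphisms $J_\tc=\bigotimes_vJ_{b_v}:\bigotimes_{x\in\kf}\ev_x^*\Or(L)\to\ec_\tc$ are compatible with gluing.

(b) Adding an interior label multiplies $J_b$ by $\vartheta$. Near a sphere bubble of class $\alpha$, $J_b$ is $(-1)^{c_1(\ell)\cdot\alpha}$ times the orientation given by $J$ on the disc and by the complex orientations of the bubble and the gluing parameter.

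(c) If $|\kf|=|\lf|=1$ and $\beta=0$, so that $\mm_b=L$, then $J_b$ is the identity.
\end{lem}

\begin{proof}
We recall from \cite[\S2]{So} (see also \cite{CZ}) the linear theory. Consider a bundle pair of Maslov index $\mu$ over the disc, with a Pin structure on the real subbundle. A boundary point $z$ and an orientation $o$ of the real fiber at $z$ determine an orientation of the determinant line. It is continuous in all the data. It changes by $(-1)^{\mu+1}$ when $o$ is reversed, and by $-1$ when the Pin structure is changed. By construction it is compatible with attaching a complex bundle over a sphere.

Glue two such pairs at a boundary node, using the same $o$ for both, and take $z$ on the arc of the neck along which the boundary enters the first disc. The glued orientation differs from the fiber product orientation by a sign which depends only on the parities of the indices $\mu',\mu''$. Indeed, up to deformation the data are determined by $\mu',\mu''$ and the two Pin structures. Changing one Pin structure also changes the glued one, and attaching a sphere changes an index by any even number. Neither operation affects the sign.

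For a disc $u$, trivializing $u^*\ell$ gives a Pin structure on $TL$ along the boundary. Let $A(u,z,o)$ be the resulting orientation of the space of parameterized discs, divided by a fixed orientation of $PSL_2(\rr)$. Its parity is $\mu+1$. Number the boundary labels $1,\dots,k$ counterclockwise from $z$, and transport $o$ counterclockwise to orientations $o_i$ at these labels. Put
\[
J_b^0(o_1\otimes\dots\otimes o_k)=A(u,z,o)\,\theta_1\cdots\theta_k\prod_{x\in\lf}\vartheta_x .
\]
Reversing $o$ multiplies both sides by $(-1)^k$. Moving $z$ past a label multiplies both by $(-1)^\mu=(-1)^{k-1}$. So $J_b^0$ is well defined and invariant. It satisfies (b), because attaching a sphere twists the trivialization of $\ell$ along the boundary $c_1(\ell)\cdot\alpha$ times.

Suppose $u$ breaks into $u'$, with tail $t$, and $u''$, with head $h$. Then
\[
o\,A(u,z,o)=\pm\,\theta_t[\nu]\,A(u',t,o)\,A(u'',h,o)\,\theta_h .
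\]
The sign is the linear gluing sign times a universal sign coming from the domains; additional marked points multiply both sides by the same symbols. To compare $J_b^0$ with $J_{b'}^0\otimes J_{b''}^0$ it remains to replace $o$ at the head by its transport $(-1)^{\mu'}o$, and to move $|\kf'|\equiv\mu'+1$ odd symbols past $A(u'',h,o)\theta_h$. So the discrepancy is a sign $\epsilon(\mu',\mu'')$ depending only on parities.

Consider a chain of three vertices. The corresponding corner is nonempty since $K$ is transitive, and the two gluings commute there. Hence
\[
\epsilon(\mu_1,\mu_2)\,\epsilon(\mu_1+\mu_2,\mu_3)=\epsilon(\mu_2,\mu_3)\,\epsilon(\mu_1,\mu_2+\mu_3).
\]
Taking two adjacent vertices to be constant gives $\epsilon(0,\mu)=\epsilon(\mu,0)=\epsilon(0,0)$. Thus $\epsilon=\epsilon_0(-1)^{\delta\mu'\mu''}$ for constants $\epsilon_0,\delta$. Set
\[
J_b=\epsilon_0(-1)^{\delta(k-1)(k-2)/2}J_b^0 .
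\]
The number $k-1$ is additive under gluing and congruent to $\mu$, so (a) holds. Property (b) is preserved. For (c), apply (a) to the face where an interior label reaches the boundary, and use (b) and \eqref{eq:theta}.
\end{proof}

\section{Extended Forms, Kernels and Stokes' Theorem}

\subsection{The integral.}

\begin{defn}\label{def:ext}
An \emph{extended form} for a basic $b$ is a family $\omega_\tc\in\Omega_G(\check\mm_\tc;\ec_\tc)$, invariant under renumbering the edges, such that
\[
\omega_\tc|_{\ff_e}=\theta_e[\nu]\,g_e^*\omega_{\tc_+}
\]
whenever $\tc$ is obtained from $\tc_+$ by contracting $e$. These families form a complex $(\Omega_b,D)$.
\end{defn}

In the situation of Lemma \ref{lem:or}, applying $J_\tc$ to a product of forms pulled back by evaluation at the labels gives an extended form. This is the form used in \S\ref{sub:inv}.

Let $\of=\pr_2^*\Or(L)$ on $X\times L$, $L\times L$ or $B$. For $\Lambda\in\Omega_G(B;\of)$ write $\Lambda|_{\partial B}=[\nu]\phi$. Then $\phi$ has values in the orientation system of the fibers of $\partial B\to L$, and we denote its fiber integral by $\res\Lambda$. Forms pulled back from $L\times L$ have residue zero.

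\begin{defn}
A \emph{kernel} is a pair $\Lambda\in\Omega_G(B;\of)$, $\Theta\in\Omega_G(X\times L;\of)$, of degrees $-1$ and $0$, such that
\[
D\Theta=0,\qquad D\Lambda=\Theta|_B,\qquad\res\Lambda=1 .
\]
For $G=\tb$, a \emph{rational kernel} is such a pair with coefficients in $\rr(\vec\lambda)$.
\end{defn}

Let $\Lambda_e,\Theta_e$ be the pullbacks by $(\ev_{t_e},\ev_{h_e})$. On $\widetilde\mm_{\tc,I}$ define the even forms
\[
\kappa_e=\Lambda_e\theta_e\quad(e\notin I),\qquad\kappa_e=-\Theta_e\vartheta_e\quad(e\in I).
\]
The product $\prod_e\kappa_e\cdot\For^*\omega_\tc$ has values in $\Or(\widetilde\mm_{\tc,I})$, and we define
\begin{equation}\label{eq:int}
\int_b\omega=\sum_{r\geq0}\frac1{r!}\sum_{\tc\in\ts_b^r}\sum_I\int_{\widetilde\mm_{\tc,I}}\prod_e\kappa_e\cdot\For^*\omega_\tc .
\end{equation}
This is a finite sum, it is $R_G$-linear, and it satisfies (I2).

\subsection{Proof of Stokes' theorem.}

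\begin{prop}\label{prop:stokes}
For every kernel or rational kernel, $\int_bD\omega=0$.
\end{prop}

\begin{proof}
We omit $\For^*$, and write $\kappa^e$ for the product of the $\kappa_f$ with $f\neq e$. We have $D\kappa_e=\Theta_e\theta_e$ for $e\notin I$, and $D\kappa_e=0$ for $e\in I$. By \eqref{eq:stokes0}, the $(\tc,I)$ term of $\int_bD\omega$ is therefore the sum of the contributions of the faces of $\widetilde\mm_{\tc,I}$, minus
\begin{equation}\label{eq:extra}
\sum_{e\notin I}\int_{\widetilde\mm_{\tc,I}}\Theta_e\theta_e\,\kappa^e\,\omega_\tc .
\end{equation}

\emph{Sturdy and exceptional faces.} Let $\ff$ be the sturdy face given by a tree $\tc_+$ with last edge $e$. On it $\omega_\tc=-[\nu]\theta_e\,\omega_{\tc_+}$, so it contributes
\[
-\int_\ff\theta_e\,\kappa^e\,\omega_{\tc_+}.
\]
On the exceptional face of $\widetilde\mm_{\tc_+,I}$ for $e$, the integrand is $[\nu]\,\phi\,\theta_e\kappa^e\omega_{\tc_+}$. Integrate over the sphere fibers, using $\res\Lambda=1$ and \eqref{eq:face}. The result is the same integral over $\ff$ with a plus sign. By invariance under renumbering, the exceptional faces for all trees with $r+1$ edges contribute $r+1$ times as much as those for the last edge. Since $(r+1)/(r+1)!=1/r!$, the sturdy and exceptional faces cancel.

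\emph{Wobbly faces.} On such a face, neither $\For$ nor any evaluation map depends on the domain of the constant piece. So the contribution vanishes unless $j+a+2c=2$. There are three cases.

If $(j,a,c)=(1,1,0)$ or $(0,2,0)$, a boundary tail $t_e$ collides with another boundary point. It can do so from either side. Forgetting $t_e$ identifies the two resulting faces and their integrands. We have $\theta_e=[\nu]$ on one and $\theta_e=-[\nu]$ on the other, so they cancel.

If $(j,a,c)=(0,0,1)$, an interior tail $t_e$ reaches the boundary. Up to a set of measure zero the face is $\widetilde\mm_{\tc,I\setminus e}$. By \eqref{eq:theta} we have $\kappa_e=[\nu]\Theta_e\theta_e$ on it. So it contributes the term indexed by $e$ in \eqref{eq:extra} for the pair $(\tc,I\setminus e)$. These faces cancel all the terms \eqref{eq:extra}.
\end{proof}

\begin{lem}\label{lem:indep}
Suppose two kernels, possibly rational, satisfy
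\[
\Theta'-\Theta=D\eta,\qquad\Lambda'-\Lambda=\eta|_B+D\zeta,\qquad\res\zeta=0 .
\]
Then they give the same integral for every closed extended form $\omega$.
\end{lem}

\begin{proof}
With $x\in[0,1]$, the forms $\Lambda+x\eta+D(x\zeta)$ and $\Theta+D(x\eta)$ satisfy the kernel equations on $[0,1]\times B$ and $[0,1]\times X\times L$. Repeat the last proof on $[0,1]\times\widetilde\mm_{\tc,I}$ with integrand $[\partial_x]\prod\kappa_e\cdot\omega_\tc$. Since $D\omega=0$, the only terms left are the faces $x=1$ and $x=0$. They give the two integrals with opposite signs.
\end{proof}

\subsection{The canonical kernel.}

If $p\in L^\tb$, then $\tb$ is a maximal torus of the stabilizer $K_p$, so it has no zero weight on $T_pL$. Hence $L^\tb$ is finite, and $\chi(L)=|L^\tb|$. If this number is nonzero, $n$ is even.

Let $\tau\in\Omega_K(L\times L;\of)$ be a Thom form of the diagonal. Its pullback to $B$ is exact, say $\tau|_B=D\Lambda_0$. Applying \eqref{eq:stokes0} to the fibers of $\pr_1:B\to L$ gives $\res\Lambda_0=1$. So if $\Theta$ is closed and $\Theta|_{L\times L}=\tau+D\Upsilon$, then
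\begin{equation}\label{eq:kernel}
(\Lambda_0+\Upsilon,\ \Theta)
\end{equation}
is a kernel.

\begin{lem}\label{lem:can}
If $\chi(L)\ne0$, the class $[\tau]$ has a canonical extension $[\Theta]\in H^\bullet_K(X\times L;\of)$.
\end{lem}

\begin{proof}
Fix $p\in L^\tb$ and let $N$ be the normalizer of $\tb$ in $K_p$. For $Y=X$ or $L$, restriction to $Y\times\{p\}$ gives
\[
H_K^\bullet(Y\times L;\of)=H_{K_p}^\bullet(Y;\Or(T_pL))=\big(H_\tb^\bullet(Y)\otimes\Or(T_pL)\big)^N .
\]
Under this identification $[\tau]$ is the Thom class $\delta_p$ of $p$ in $L$. We must extend $\delta_p$ to $X$ invariantly.

The nonzero weights of $\tb$ on $TX|_{X^\tb}$ cut the Lie algebra of $\tb$ into finitely many chambers. Let $\xi$ lie in a chamber $C$, and let $f$ be its Hamiltonian, with $f(p)=0$. Since $L$ is a connected invariant Lagrangian, $f|_L=0$. Let $W_C$ be the closure of the ascending manifold of $f$ at $p$. It is the closure of a Bia\l ynicki-Birula cell \cite{BB}, so it is a $\tb$-invariant subvariety depending only on $C$. It is smooth at $p$, and $f>0$ on $W_C\setminus\{p\}$.

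Conjugation on $T_pX=T_pL\otimes\cc$ negates the weights, and none of them is zero. Hence $T_pX=T_pW_C\oplus\overline{T_pW_C}$. It follows that $W_C$ meets $L$ only at $p$, and transversally. Let $o_C$ be the complex orientation of $T_pL\cong T_pX/T_pW_C$. Then $[W_C]\otimes o_C$ restricts to $\delta_p$.

The group $N$ permutes these classes, so their average over all chambers is invariant. This is $[\Theta]$. It does not depend on $(\tb,p)$, since all such pairs are conjugate under $K$.
\end{proof}

Define $\sigma(a)=\pr_{1*}(\Theta\cdot\pr_2^*a)$. Since $\Theta$ extends the diagonal class, $\sigma(a)|_L=a$. In particular $H^\bullet(X)\to H^\bullet(L)$ is onto; the argument is modeled on Kirwan's \cite{Ki}. So $H^\bullet(L)$ is even, and by duality so is $H^\bullet(L;\Or(L))$. The $G$-equivariant versions are then even free $R_G$-modules, dual to each other, and the K\"unneth formula holds.

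\begin{proof}[Proof of Theorem \ref{thm:main}(a),(b)]
For (a), take any kernel with $\Theta$ in the class of Lemma \ref{lem:can}, restricted to $G$. One exists by \eqref{eq:kernel}, and (I1) is Proposition \ref{prop:stokes}. Given two such kernels, write $\Theta'-\Theta=D\eta$. The form $\Lambda'-\Lambda-\eta|_B$ is closed and has residue zero. In the exact sequence
\[
H_G^{-1}(L\times L;\of)\longrightarrow H_G^{-1}(B;\of)\xrightarrow{\ \res\ }H_G^0(L)
\]
the first group vanishes by parity, so this form equals $D\zeta$. The form $\res\zeta$ has degree $-1$ and therefore vanishes. Lemma \ref{lem:indep} applies.

For (b), we have $L^\tb=\emptyset$. By the localization theorem \cite{AB} there is a form $\psi$ on $L$, of degree $-1$ and with coefficients in $\rr(\vec\lambda)$, such that $D\psi=1$. Pull it back by $\pr_2$. Taking $\Theta=0$ and $\Upsilon=-\psi\tau$ in \eqref{eq:kernel} gives a rational kernel. Any two rational kernels satisfy Lemma \ref{lem:indep}, with $\eta=\psi(\Theta'-\Theta)$ and $\zeta=\psi(\Lambda'-\Lambda)$.
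\end{proof}

\begin{rem}\label{rem:compare}
For $\rr\pp^{2m}$ the $W_C$ are coordinate subspaces. For a suitable orientation of $T_pL$, the classes $[W_C]\otimes o_C$ are $\prod_i(\lambda_i\pm H)$, with all sign patterns equally frequent. Their average is $\lambda_1\cdots\lambda_m$, so we may take $\Theta=\pr_2^*\rho$. The terms of \eqref{eq:int} with $I\neq\emptyset$ then vanish, since the integrand is pulled back along the map forgetting an interior tail.

The maps $J_\tc$ identify $\Omega_b$ with the complex of \cite{NZ}, and the remaining terms are the integrals used there. In both constructions the orientation of $\mm_b$ is $\pm J_b^0$, and the signs of the other terms are forced by the cancellation of exceptional against sturdy faces. So our invariants equal those of \cite{NZ} up to a sign depending only on $b$.
\end{rem}

\section{The Obstruction when $\chi(L)=0$}

Assume $\chi(L)=0$. Choose $p\in L$ so that $\tb$ contains a maximal torus $S$ of $K_p$. Then $S\neq\tb$.

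\subsection{A family of discs.}

\begin{lem}\label{lem:family}
There are a basic $b'=(\{x\},\emptyset,\beta)$ and a continuous map from $P$, a point or $S^2$, to the coarse space of $\mm_{b'}$ with the following properties. The discs lie in $X^S$, have no boundary nodes, and satisfy $\ev_x=p$. Their boundaries sweep out a nonzero class in $H_{\dim P+1}(L^S;\rr)$.
\end{lem}

\begin{proof}
The centralizer $Z$ of $S$ in $K$ is connected. The orbit $Zp$ is the component of $L^S$ through $p$, and the stabilizer of $p$ in $Z/S$ is finite. So $Z/S\to Zp$ is an isomorphism on real homology. Recall that $X$ is projective and that the complexification of $K$ acts on it algebraically.

If $Z=\tb$, choose $\gamma:U(1)\to\tb$ with nontrivial image in $\tb/S$. The map $z\mapsto\gamma(z^2)p$ extends to a holomorphic disc, which we mark at $z=1$. Its boundary is nonzero in $H_1(Zp;\rr)$. The boundary loop is traversed twice, so the Maslov index is even and $b'$ is basic.

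Otherwise there is a homomorphism $SU(2)\to Z$ with finite kernel. Its composition with $Z\to Z/S$ is nonzero on $H_3(\,\cdot\,;\rr)$, as one sees from the Cartan $3$-form. Put $d(z)=\operatorname{diag}(z^2,z^{-2})$, and for $h\in U(1)\backslash SU(2)=S^2$ let
\[
u_h(z)=h^{-1}d(z)\,h\,p,\qquad|z|\leq1,
\]
extended over $z=0$ and marked at $z=1$. The map $S^2\times S^1\to SU(2)$ given by $h^{-1}d(z)h$ has degree $\pm4$. So the boundaries sweep out a nonzero class. Again the Maslov indices are even.

The discs $u_h$ need not vary continuously near $z=0$, and we must insert bubbles. After replacing $p$ by a translate it suffices to work near $h=1$. There a local section has the form $h(a)=b(a)n(a)$, $a\in\cc$, where $n(a)$ is lower unipotent with entry $a$, and $b(a)$ is upper triangular and continuous in $a$. Then
\[
u_{h(a)}(z)=\big(h(a)^{-1}d(z)b(a)d(z)^{-1}\big)\cdot d(z)n(a)p .
\]
The first factor is polynomial in $z$ and continuous in $a$, with values in $SL_2(\cc)$. The second is a rational map $\cc\times\pp^1\dashrightarrow X$, undefined at only finitely many points. Its graphs define a rational map from $\cc$ to the projective coarse moduli space of stable maps to $X\times\pp^1$ \cite{FP}, and this map extends over all of $\cc$. The limits have bubbles only over $z=0,\infty$.

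Restrict to $|z|\le1$ and multiply by the first factor. We see that $u_h$ is a continuous family outside a finite subset of $S^2$, and that it extends continuously over this subset as a family of stable discs with unchanged boundary loops.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(c).}

Let $b=(\{x\},\{1\},\beta)$ with $\beta$ as in the lemma. Suppose there is an integration map for $b$ and $\tb$ with values in $R_\tb$. Tensor it with $R_S$, and precompose with averaging over $\tb$. This gives an integration map for $b$ and $S$. To reach a contradiction, we construct an $S$-equivariant extended form $\omega$ with
\begin{equation}\label{eq:contra}
D\omega_\tc=0\ \text{ for }\tc\ne\tc_0,\qquad\int_{\mm_b}D\omega_{\tc_0}\neq0 .
\end{equation}
Then (I1) and (I2) give different values for $\int_bD\omega$.

By the localization theorem, $H_S^\bullet(L)\to H^\bullet(L^S)\otimes R_S$ has torsion cokernel. So there is a closed $a\in\Omega_S(L)$ of odd degree whose value on the swept class is a nonzero element of $R_S$. Since $R_S$ is even, $a$ is exact near $p$, and we may assume that it vanishes on an invariant ball $O$ around $p$.

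Let $U\subset\mm_{b'}$ be the open set of discs with no boundary node and with $\ev_x\in O$. Integrating the pullback of $a$ along the boundary of the disc gives a closed form $\hat a\in\Omega_S(U)$. The discs in $U$ which lie in $X^S$ form a closed suborbifold $U'$, given in charts as the fixed locus of $S$. Choose a compactly supported closed twisted form on $U'$, Poincar\'e dual to the image of $[P]$. Multiply it by an equivariant Thom form of $U'$ in $U$. We obtain a closed compactly supported $\alpha\in\Omega_S(U;\Or(U))$ with
\[
\int_U\hat a\,\alpha=\pm\big\langle a|_{L^S},[P\times S^1]\big\rangle\neq0 .
\]

Let $\pi:\mm_b\to\mm_{b'}$ forget the interior label. Extend $a$ to a form $\tilde a\in\Omega_S(X)$, not necessarily closed, and put
\[
\omega_{\tc_0}=\ev_1^*\tilde a\cdot\vartheta_1\cdot\pi^*\alpha .
\]
Only two faces of $\mm_b$ meet $\pi^{-1}(U)$. On the first, a constant disc carries both $1$ and $x$. There $\ev_1=\ev_x\in O$, so $\omega_{\tc_0}$ restricts to zero.

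On the second, a constant disc carries only $1$. The corresponding tree $\tc_1$ has $\check\mm_{\tc_1}=\mm_{b'}\times L$ and $\ec_{\tc_1}\cong\Or(\mm_{b'})$. By \eqref{eq:theta}, coherence holds on this face with $\omega_{\tc_1}=\pm\alpha\times a$. This form is closed and vanishes near $\partial\check\mm_{\tc_1}$. So setting $\omega_\tc=0$ for all other trees gives an extended form. By \eqref{eq:stokes0},
\[
\int_{\mm_b}D\omega_{\tc_0}=\pm\int_U\hat a\,\alpha\neq0 ,
\]
which proves \eqref{eq:contra}.\qed

\section{The Open WDVV Equation}

We compare two fibers of a cross-ratio on the doubled curve, as in the closed theory \cite{FP} and its real analog \cite{GZ}. The point is to define the cross-ratio on all the resolutions at once.

\begin{proof}[Proof of Theorem \ref{thm:wdvv}]
Consider a basic $b$ with an interior label $1$ carrying $\gamma$, and labels $2,3$ carrying $v,w$. By linearity each of $2,3$ is either an interior or a boundary label. The remaining labels carry $s$ or $t$. Let $\omega$ be the associated closed extended form. By Theorem \ref{thm:main}(a) we may take $\Theta=\sum_i\sigma(a_i)\times a^i$, where $a_i$ and $a^i$ are dual bases of $H_G^\bullet(L)$ and $H_G^\bullet(L;\Or(L))$, and all classes are represented by closed forms.

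\emph{The cross-ratio.} Given $(\tc,I)$, consider the disc carrying the label $1$, at the point $z_1$. For $j=2,3$ let $z_j$ be the marked point of this disc through which the path in $\tc$ to the label $j$ leaves. It is the label itself, a head, or a tail. Define a $K$-invariant map
\[
\crr:\mm_{\tc,I}\to\overline M_{0,4}=\cc\pp^1
\]
by the position of $(z_1,\bar z_1,z_2,z_3)$ on the doubled curve. We normalize it so that $0,\infty,1$ are the nodal curves pairing $z_1$ with $z_2,z_3,\bar z_1$ respectively. If $z_2$ and $z_3$ are the same marking, set $\crr=1$.

Suppose a boundary node separates $z_j$ from $z_1$. Then $\crr$ is computed by replacing $z_j$ with the node, and it equals $1$ if the node separates both $z_2$ and $z_3$ from $z_1$. Hence on a sturdy face the maps $\crr$ for $\tc$ and $\tc_+$ agree. On a wobbly face $z_1$ is not on the constant piece, so $\crr$ does not depend on the domain of that piece, including its cyclic order. On a face of type $(0,0,1)$ the maps for $I$ and $I\setminus e$ agree.

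So every cancellation in Proposition \ref{prop:stokes} persists when the integrands are multiplied by $\crr^*\eta$, for any form $\eta$ on $\cc\pp^1$. In particular, if we insert the pullback of
\[
\eta_\varepsilon=\tfrac{\sqrt{-1}}{2\pi}\,\partial\bar\partial\log(|z|^2+\varepsilon)
\]
in \eqref{eq:int}, the sum is independent of $\varepsilon\in(0,\infty)$, since these forms are cohomologous on $\cc\pp^1$.

\emph{The limit $\varepsilon\to0$.} We have $\crr=0$ exactly when a node of the double separates $z_1,z_2$ from $\bar z_1,z_3$. Such a node is an interior node of the disc. It cuts off a closed genus zero curve which carries $z_1,z_2$ and not $z_3$. Near such a point $\crr$ is a unit times the product of the complex gluing parameters of these nodes, and we absorb the unit into one parameter. By the transversality in \S\ref{sub:faces}, these parameters are part of a coordinate system on $\widetilde\mm_{\tc,I}$. By the Poincar\'e--Lelong formula, $\crr^*\eta_\varepsilon$ converges as a current to the sum of the corresponding divisors, each with multiplicity one and its complex coorientation.

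On one such divisor, remove the closed curve together with the subtrees attached by the edges whose tails lie on it. What remains is a tree carrying the label $3$ and a new interior label at the node. Its vertices are basic: the modified vertex has an interior label, and its Maslov index has changed by an even number. Each removed subtree is an arbitrary tree with a distinguished boundary label, namely the head. The label $2$ lies on the closed curve or in one of these subtrees. Conversely, any such collection of data assembles to a point of one of the divisors.

The weight $1/r!$ on numbered trees amounts to weighting unnumbered trees by the inverse order of their automorphism groups. By Lemma \ref{lem:or} and the product form of $\Theta$, the integrals factor according to this decomposition, with the sign $(-1)^{c_1(\ell)\cdot\alpha}$ for a closed curve of class $\alpha$.

Now sum over $b$ with the weights used in $F$. A marked point of the closed curve other than $z_1,z_2$ and the node is either a label or the tail of an edge leading to a subtree. Its total insertion is
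\[
t-\sum_i\sigma(a_i)\,\partial_{a^i}F=\tilde t .
\]
In the same way the insertion at $z_2$ is $\partial_v\tilde t$. Evaluation at the node is a submersion from the moduli space of closed curves to $X$, by homogeneity. Pushing forward along it gives a closed form representing $\gamma*_{\tilde t}\partial_v\tilde t$. This form is inserted in the remaining tree, along with $w$. So the limit is the left side of \eqref{eq:wdvv}.

The limit $\varepsilon\to\infty$ is the same with $2$ and $3$ exchanged, and gives the right side.
\end{proof}

\begin{cor}\label{cor:nonzero}
In the setting of Theorem \ref{thm:wdvv}, some non-equivariant invariant with $\beta\neq0$ and at most two constraints is nonzero.
\end{cor}

\begin{proof}
Suppose not. Evaluate \eqref{eq:wdvv} at $t=s=0$, with $v=\pt$ the point class of $X$ and $w$ the point class of $L$. Then $\tilde t=0$, $\partial_v\tilde t=\pt$ and $\partial_w\tilde t=0$. The equation says that the coefficient of the unit in $\gamma*_0\pt$ vanishes for all $\gamma$, that is, $\pt*_0\pt=0$. But a quantum product of two Schubert classes is nonzero \cite{FW}, and there is a unique minimal curve class occurring in it \cite{BCLM}. That term has strictly least area, so it survives the passage to $H_2(X,L)$. This is a contradiction.
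\end{proof}

\section{Solving the Equation for $\rr\pp^{2m}$}

We use $\Theta=\pr_2^*\rho$, so only $I=\emptyset$ contributes to \eqref{eq:int}, and $\tilde t=t-y\cdot1$. The quantum product does not depend on the coefficient of the unit, so $*_{\tilde t}=*_t$. Put $P(x)=Q(x)/x$. At $t=0$ we have the standard relations
\begin{equation}\label{eq:small}
H*H^j=H^{j+1}\quad(j<n),\qquad H*P(H)=q^2 .
\end{equation}

\subsection{Unit, divisor and initial values.}

\begin{lem}\label{lem:axioms}
We have $\partial_{t_0}F=s$ and $\partial_{t_1}F=\frac12q\partial_qF$. Each coefficient of $F$ in $(t,s)$ is a polynomial in $q$. At $t=s=0$,
\[
F=\partial_sF=0,\qquad\partial_s^2F=2q,\qquad\partial_{t_j}F=-q\,\delta_{jn}.
\]
\end{lem}

\begin{proof}
Consider an interior label carrying the unit. If its disc, with all its tails, stays stable when the label is forgotten, the integrand is pulled back from a space of lower dimension and the term vanishes. Otherwise the disc is constant, with no other interior label, $|\kf_v|=1$, and at most one tail. With a tail, its domain has one modulus, on which the integrand does not depend. With no tail and $\kf_v=\{h_e\}$, integrating out the vertex gives $\pr_{1*}\Lambda$, which has degree $-1$ and vanishes. This leaves only $\langle\rho;1\rangle_0$, which is $1$ by Lemma \ref{lem:or}(c).

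Represent $H$ by the Fubini--Study form plus its moment map, an equivariant form vanishing on $L$. A label carrying $H$ contributes zero on a constant disc. On a disc of degree $\beta_v>0$, integrating it out gives the factor $\beta_v/2$. Summing over the vertices proves the second identity.

The invariant $\langle\rho^{\otimes k};H^{j_1},\dots,H^{j_l}\rangle_\beta$ is a polynomial of cohomological degree
\[
(n-1)k+\sum_i(2j_i-2)-(n+1)\beta-n+3 ,
\]
so it vanishes when this number is negative. This gives polynomiality in $q$. At the origin it gives
\[
F=\partial_sF=0,\qquad\partial_s^2F=Nq,\qquad\partial_{t_j}F=N'q\,\delta_{jn},\qquad\partial_s\partial_{t_j}F=\delta_{j0}
\]
for real numbers $N,N'$. Now evaluate \eqref{eq:wdvv} at the origin with $\gamma=H$, $v=H^n$ and $w=\rho$. By \eqref{eq:small} the left side is $q^2$. The right side is $-Nq\cdot N'q/2$. So $NN'=-2$.

We may compute $N=\langle\rho,\rho\rangle_1$ at $\vec\lambda=0$. The only tree with an edge has both labels on one constant disc, and contributes zero since $\rho\wedge\rho=0$. The term $\tc_0$ is a signed count of the two halves of the real line through two points. As $N\ne0$, we get $N=\pm2$. Changing the Pin structure reverses the sign, so $N=2$ with our choice, and $N'=-1$.
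\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}.}

By Lemma \ref{lem:axioms}, $y$ vanishes at the origin and $\partial_sy=2q$ there. So $(t,y)$ are formal coordinates. Equation \eqref{eq:wdvv} is linear over functions in $v$ and $w$, so it holds for arbitrary vector fields. Take the coordinate fields $v=\partial_u$ and $w=\partial_y$ of the system $(t,y)$. Then $\partial_v\tilde t=u$ and $\partial_w\tilde t=-1$, and \eqref{eq:wdvv} becomes \eqref{eq:qde}.

The derivation $\partial_{t_1}-\frac12q\partial_q$ annihilates $y$ and every $g_\gamma$. So it has the same expression in both coordinate systems. Set $t=0$ and $\mathcal D=-\frac12q\partial_q\,\partial_y^{-1}$. Integrating \eqref{eq:qde} with $u=H$ gives
\[
g_{H*\gamma}=\mathcal Dg_\gamma+g_{H*\gamma}|_{y=0}.
\]
By Lemma \ref{lem:axioms}, $g_1=s$ and $g_{H^j}|_{y=0}=-q\delta_{jn}$. The first relation in \eqref{eq:small} now yields $g_{H^j}=\mathcal D^js-q\delta_{jn}$. The second yields
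\[
q^2s=\mathcal D\big(P(\mathcal D)s-q\big)=Q(\mathcal D)s+\tfrac12qy .
\]
The operator $Q(\mathcal D)$ raises the order in $y$, so this equation has the unique solution
\[
s=\sum_{d\geq0}\big(q^{-2}Q(\mathcal D)\big)^d\frac y{2q}.
\]
On $q^{-2i-1}$ times a function of $y$, the operator $\mathcal D$ acts as $(i+\frac12)\partial_y^{-1}$. This proves \eqref{eq:closed}.

Finally, \eqref{eq:qde} determines the $g_\gamma$ order by order in $t$ from their values at $t=0$. In particular it determines $s=g_1$ as a function of $(t,y)$. Inverting this function gives all first derivatives of $F$ in the coordinates $(t,s)$, and $F$ vanishes at the origin.\qed

\end{document}
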